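\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}{\overline}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\title{Reconstructing Regular Trees from the Chromatic Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stanley asked whether a tree $T$ is determined by its chromatic symmetric function $X_T$, or equivalently by its Tutte symmetric function $XB_T$.

We prove that this holds whenever all of the non-leaf vertices of $T$, with at most one exception, have the same degree. This includes every cubic tree and every full $k$-ary tree, and it extends the theorem of Martin, Morin, and Wagner on spiders from degree two to all degrees. The proof finds a root of the tree inside $X_T$: we specialize the gradient of $X_T$ in the power sums so that only the terms at the centroid, or at the exceptional vertex, need to be decoded, and then recover the branches there by unique factorization.
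\end{abstract}

\section{Introduction}

The \emph{chromatic symmetric function} $X_G$ of Stanley \cite{stanley} counts the proper colorings of a graph by the sizes of their color classes. His \emph{Tutte symmetric function} $XB_G$ \cite{stanley2} counts all colorings, and also records the number of monochromatic edges. Two problems have guided much of the work on these functions. One is the Stanley--Stembridge conjecture, now a theorem of Hikita \cite{hikita}. The other is the \emph{tree isomorphism conjecture}, that nonisomorphic trees have different chromatic symmetric functions. Penaguiao \cite{raul} and Crew and Spirkl \cite{modular} found generators for the kernels of the linear maps $X$ and $XB$. In their language, the conjecture says that neither kernel contains the difference of two nonisomorphic trees.

The conjecture has been checked for trees with at most $29$ vertices \cite{heil}. It is known for spiders \cite{mmw}, for trees with exactly two vertices of degree at least three \cite{wyz}, for caterpillars \cite{apz, loebl}, and for trees of diameter at most five \cite{marked, got}. Recent work gives further criteria for trees in which every non-leaf vertex is adjacent to a leaf \cite{awan, zeng}, and Orellana and Tomba \cite{proper} showed that it suffices to consider trees in which every non-leaf vertex is adjacent to the same fixed positive number of leaves. These results do not cover the cubic trees, whose degrees are all $1$ or $3$. Such a tree branches at every non-leaf vertex and may have any diameter, and its degree sequence depends only on its order.

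In contrast, the rooted problem is well understood. Many polynomials are known to determine rooted trees, in each case because a rooted tree is built from its subtrees by taking a product \cite{rootedU, gordon, liu, loehr}. The difficulty is that $X_T$ does not come with a root.

In this paper, we overcome this difficulty for every tree whose non-leaf vertices, with at most one exception, have a common degree $d$. We show that no other simple graph has the same chromatic symmetric function as such a tree (Theorem \ref{thm:main}). The case $d = 2$ is the spider theorem of \cite{mmw}, and we prove the cases $d \geq 3$. We do not settle the full conjecture.

After fixing notation in Section 2, we show in Section 3 that the gradient of $X_T$ in the power sums is a rooted polynomial plus a sum of error terms, one for each edge. The rooted polynomial is a form of the rooted $U$-polynomial of Aliste-Prieto, de Mier, and Zamora \cite{rootedU}, and power-sum derivatives are also used for reconstruction in \cite{awan, wyz}. We also recall a two-variable polynomial of Liu \cite{liu}, which will be the invariant that we extract from $X_T$.

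In Section 4 we treat trees with no exceptional vertex. As in the work of Orellana and Scott \cite{ore}, we root them at a centroid. We construct a specialization whose leading term removes every error term except those at the centroid, and we separate the remaining ones using the fact that the map $c \mapsto c^{d-1}-c$ is not injective. Finally, in Section 5 we allow one exceptional vertex of any degree.

\section{Background}

\subsection{Fundamentals of Symmetric Functions and Colorings}

We write $\Lambda = \Q[p_1,p_2,\dots]$ for the algebra of symmetric functions, where the \emph{power sums} $p_j = \sum_i x_i^j$ are algebraically independent. For an integer partition $\lambda$ we set $p_\lambda = p_{\lambda_1}p_{\lambda_2}\cdots$. A \emph{specialization} is a $\Q$-algebra homomorphism from $\Lambda$ to a commutative $\Q$-algebra, and it may be defined by choosing the values of the $p_j$ freely. We use the same symbol for a symmetric function and its image. In a polynomial ring containing a variable $\ep$, the symbol $O(\ep^a)$ stands for a multiple of $\ep^a$.

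For a finite graph $G$, possibly with loops and multi-edges, let
$$
XB_G = \sum_{\kappa : V(G) \to \mathbb{N}} (1+t)^{e(\kappa)} \prod_{v \in V(G)} x_{\kappa(v)},
$$
where $e(\kappa)$ is the number of edges whose ends receive the same color. Setting $t=-1$ gives $X_G$. If $\lambda(A)$ lists the orders of the components of $(V(G),A)$, then \cite{stanley, stanley2}
$$
XB_G = \sum_{A \subseteq E(G)} t^{|A|}p_{\lambda(A)}.
$$
In a tree, $|A|$ is determined by $\lambda(A)$, so $X_T$ and $XB_T$ carry the same information. It is convenient to change the sign of $X_T$ and work with
\begin{equation}\label{eq:U}
U_T = (-1)^{|V(T)|-1}X_T = \sum_{S \subseteq E(T)} (-1)^{|S|}p_{\lambda(E(T) \setminus S)}.
\end{equation}
We will use the following result.

\begin{theorem}[Martin, Morin, and Wagner \cite{mmw}]\label{thm:mmw}
Let $T$ and $T'$ be trees with $X_T = X_{T'}$. Then $T$ and $T'$ have the same degree sequence. If in addition $T$ has at most one vertex of degree at least three, then $T \cong T'$.
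\end{theorem}

\subsection{Fundamentals of Trees and Branches}

A vertex of a tree is \emph{internal} if it has degree at least two. We call a tree \emph{$d$-regular} if it has an internal vertex and all of its internal vertices have degree $d$. We call it \emph{nearly regular} if all but at most one of its internal vertices have the same degree.

The \emph{principal subtrees} of a rooted tree $B$ are the components left by deleting its root, each rooted at the former neighbor of the root. We write $\bullet$ for the one-vertex rooted tree, $\ell(B)$ for the number of vertices of $B$ with no children, and $i(B)$ for the number of the other vertices. We say that $B$ is \emph{full $k$-ary} if every vertex has $0$ or $k$ children. In that case
\begin{equation}\label{eq:count}
\ell(B) = 1+(k-1)\,i(B) \qquad \text{and} \qquad |V(B)| = 1+k\,i(B).
\end{equation}

Deleting an edge $uv$ from a tree $T$ leaves two components, which we root at $u$ and at $v$. These rooted trees are \emph{branches} of $T$. If $B$ is one of them, we write $\ov{B}$ for the other, and we say that $B$ is \emph{attached at} the root of $\ov{B}$. Every branch of a $(k+1)$-regular tree is full $k$-ary.

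\section{Rooting the Chromatic Symmetric Function}

For a rooted tree $B$, the symbol $U_B$ refers to its underlying unrooted tree.

\begin{definition}
For a rooted tree $B$ with principal subtrees $B_1,\dots,B_j$, define $P_B, f_B \in \Lambda[z]$ recursively by
$$
P_B(z) = z\prod_{a=1}^j f_{B_a}(z), \qquad f_B(z) = P_B(z)-U_B.
$$
In particular $f_\bullet(z) = z-p_1$. We write $P_{T,r}$ for the polynomial of the tree $T$ rooted at $r$. The \emph{gradient} of a tree $T$ is
$$
\Psi_T(z) = \sum_{j \geq 1} z^j\,\frac{\partial U_T}{\partial p_j}.
$$
\end{definition}

The gradient depends only on $X_T$. Let $\phi: z\Lambda[z] \to \Lambda$ be the $\Lambda$-linear map with $\phi(z^j) = p_j$.

\begin{lemma}\label{lem:root}
For every rooted tree $B$ we have $U_B = \phi(P_B)$. For every tree $T$ and vertex $r$ we have
\begin{equation}\label{eq:root}
\Psi_T = P_{T,r} - \sum_{B \not\ni r} U_{\ov{B}}\,P_B,
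\end{equation}
where the sum is over the branches of $T$ that do not contain $r$.
\end{lemma}

\begin{proof}
For a nonempty subtree $C$ of a tree $T$, let
$$
W_T(C) = z^{|V(C)|}\prod_K (-U_K),
$$
where $K$ ranges over the components of $T-V(C)$. Each such $K$ is joined to $C$ by exactly one edge. Thus $W_T(C)$ is the sum of those terms of \eqref{eq:U} in which $C$ is a component, with the factor $p_{|V(C)|}$ of that component replaced by $z^{|V(C)|}$. It follows that
$$
\Psi_T = \sum_C W_T(C) \qquad \text{and} \qquad U_T = \phi\Big(\sum_{C \ni r} W_T(C)\Big).
$$
A subtree containing the root either misses a given principal subtree, or meets it in a subtree containing its root. By induction this gives $\sum_{C \ni r} W_T(C) = P_{T,r}$, which proves the first claim.

If $C$ does not contain $r$, its vertex closest to $r$ is the root of a unique branch $B \not\ni r$. Then $C \subseteq B$ and $W_T(C) = -U_{\ov{B}}\,W_B(C)$. Summing over $C$ gives \eqref{eq:root}.
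\end{proof}

For one family of specializations, the coefficients $U_{\ov{B}}$ in \eqref{eq:root} can be computed exactly.

\begin{lemma}\label{lem:two}
Let $z_1,z_2,\pi_1,\pi_2$ be elements of a commutative $\Q$-algebra with $\pi_1+\pi_2 = 1$, and specialize $p_j = \pi_1z_1^j+\pi_2z_2^j$. For $j \geq 1$ let
$$
\nu_j = z_1\pi_2^{\,j-1}-z_2(-\pi_1)^{j-1}.
$$
Then every tree $T$ with at least two vertices satisfies $U_T = \pi_1\pi_2\prod_{u \in V(T)} \nu_{\deg u}$.
\end{lemma}

\begin{proof}
For a rooted tree $B$, let $\mu_B$ be the product over its vertices $u$ of $\nu_{1+h(u)}$, where $h(u)$ is the number of children of $u$. We show by induction that $f_B(z_1) = \pi_2\mu_B$ and $f_B(z_2) = -\pi_1\mu_B$.

Let $B$ have principal subtrees $B_1,\dots,B_j$, and let $M = \prod_a \mu_{B_a}$. Then $P_B(z_1) = z_1\pi_2^jM$ and $P_B(z_2) = z_2(-\pi_1)^jM$, so $P_B(z_1)-P_B(z_2) = \nu_{j+1}M = \mu_B$. By Lemma \ref{lem:root} we have $U_B = \pi_1P_B(z_1)+\pi_2P_B(z_2)$. Subtracting this from $P_B(z_1)$ and from $P_B(z_2)$ completes the induction. When $j \geq 1$, the same formula gives $U_B = \pi_1\pi_2\nu_jM$, as required.
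\end{proof}

For the rest of this section we fix $k \geq 2$. The next polynomial, and its irreducibility, are due to Liu \cite{liu}, up to the sign of $w$. We include the short proof.

\begin{definition}
For a full $k$-ary tree $B$, define $F_B \in \Q[Y,w]$ by $F_\bullet = Y$, and by
$$
F_B = F_{B_1}\cdots F_{B_k}-w
$$
if $B$ has principal subtrees $B_1,\dots,B_k$.
\end{definition}

\begin{lemma}\label{lem:liu}
Each $F_B$ is irreducible and is monic in $Y$. A product of such polynomials determines the multiset of rooted trees indexing its factors, up to isomorphism. Moreover, $F_B(c,c^k-c) = c$ for every $c$.
\end{lemma}

\begin{proof}
By induction, $F_B$ is monic in $Y$ and $F_B(Y,0) = Y^{\ell(B)}$. In particular $w$ divides $F_B(0,w)$. If $B \neq \bullet$, then $F_B(0,w) \equiv -w \pmod{w^2}$, because $k \geq 2$. Eisenstein's criterion at $w$ now shows that $F_B$ is irreducible.

Thus a product of these polynomials determines its factors. If $B \neq \bullet$, then factoring $F_B+w$ gives the polynomials of the principal subtrees of $B$, so by induction $F_B$ determines $B$. The last claim also follows by induction, since $c^k-(c^k-c) = c$.
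\end{proof}

The polynomials $F_B$ will appear with $w = c^k-c$, and our error terms will be multiplied by powers of $c$. The next lemma separates the two.

\begin{lemma}\label{lem:sep}
Let $R,S \in \Q[Y,w]$ and $a \geq 1$. If $R(Y,c^k-c) = c^aS(Y,c^k-c)$ in $\Q[Y,c]$, then $R = S = 0$.
\end{lemma}

\begin{proof}
If one of $R$ and $S$ is zero, then so is the other. Otherwise, let $w^\rho$ and $w^\sigma$ be the largest powers of $w$ dividing $R$ and $S$ respectively. The polynomial $c^k-c$ has simple zeros at $c=1$ and at $c=0$. Comparing orders of vanishing at $c=1$ gives $\rho = \sigma$, while comparing them at $c=0$ gives $\rho = \sigma+a$. This is a contradiction.
\end{proof}

Let $D = \partial^2/\partial Y^2$. Given a list $B_1,\dots,B_m$ of full $k$-ary trees, we write
\begin{equation}\label{eq:pisigma}
\Pi = \prod_{j=1}^m F_{B_j} \qquad \text{and} \qquad \Sigma = \sum_{j=1}^m F_{B_j}.
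\end{equation}

\begin{cor}\label{cor:decode}
Fix $m$ and $a \geq 1$. Each of the following determines $B_1,\dots,B_m$ up to order and isomorphism:
\begin{enumerate}
\item[(a)] the polynomial $D\Pi \in \Q[Y,w]$;
\item[(b)] the polynomial $D\Pi-c^aD\Sigma \in \Q[Y,c]$, where $w = c^k-c$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Pi'$ and $\Sigma'$ come from a second list of length $m$. If $D\Pi = D\Pi'$, then $\Pi-\Pi' = R(w)-S(w)Y$ for some polynomials $R$ and $S$. By Lemma \ref{lem:liu}, both $\Pi$ and $\Pi'$ equal $c^m$ at $(Y,w) = (c,c^k-c)$. Hence $R(c^k-c) = cS(c^k-c)$, and $R = S = 0$ by Lemma \ref{lem:sep}. So $\Pi = \Pi'$, and (a) follows from Lemma \ref{lem:liu}.

For (b), Lemma \ref{lem:sep} applied to $R = D(\Pi-\Pi')$ and $S = D(\Sigma-\Sigma')$ gives $D\Pi = D\Pi'$, and we use (a).
\end{proof}

\section{Reconstructing Regular Trees}

Throughout this section $d = k+1 \geq 3$. We first construct a specialization in which the leading term of $f_B$ can be controlled separately for each size of branch. The idea is to evaluate $f_B$ both near $z=1$, where each leaf contributes a small factor, and near $z=0$, where each internal vertex does. By \eqref{eq:count}, the two effects can be balanced for all full $k$-ary trees at once.

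Let $c$ and $\ep$ be variables, and let $\delta = (-\ep)^{k-1}$. Given any $s_0,s_1,\dots \in \Q[c]$, we specialize
\begin{equation}\label{eq:spec}
p_j = 1-\ep s_0+\ep\,\delta^js_j \qquad (j \geq 1).
\end{equation}
For a full $k$-ary tree $B$, write $s(B) = s_{i(B)}$. Define $G_B \in \Q[c,y]$ by $G_\bullet = y+s_0$, and by
$$
G_B = \prod_{a=1}^k G_{B_a}-\prod_{a=1}^k s(B_a)+s(B)
$$
if $B$ has principal subtrees $B_1,\dots,B_k$. By induction, $G_B = s(B)$ at $y=0$.

\begin{lemma}\label{lem:lead}
Under \eqref{eq:spec}, let $B$ be a full $k$-ary tree, and write $\ell = \ell(B)$ and $i = i(B)$. Then, for variables $y$ and $\zeta$,
\begin{align}
f_B(1+\ep y) &= \ep^{\ell}\big(G_B+O(\ep)\big), \label{eq:near1}\\
f_B(\delta\zeta) &= -\ep^{\ell-1}\big(\zeta^{i}+O(\ep)\big). \label{eq:near0}
\end{align}
If $B$ has principal subtrees $B_1,\dots,B_k$, then also
\begin{equation}\label{eq:Ulead}
U_B = \ep^{\ell}\Big(\prod_{a=1}^k s(B_a)-s(B)+O(\ep)\Big).
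\end{equation}
\end{lemma}

\begin{proof}
We use induction on $B$. Since $k \geq 2$, we have $\delta = O(\ep)$ and $p_1 = 1-\ep s_0+O(\ep^2)$. This gives \eqref{eq:near1} and \eqref{eq:near0} for $f_\bullet = z-p_1$.

Now let $B$ have principal subtrees $B_1,\dots,B_k$. As $\sum_a \ell(B_a) = \ell$ and $\sum_a i(B_a) = i-1$, the inductive hypothesis gives
\begin{align*}
P_B(1+\ep y) &= \ep^\ell\Big(\prod_a G_{B_a}+O(\ep)\Big),\\
P_B(\delta\zeta) &= (-\ep)^{k-1}\zeta\cdot(-1)^k\ep^{\ell-k}\big(\zeta^{i-1}+O(\ep)\big) = -\ep^{\ell-1}\big(\zeta^i+O(\ep)\big).
\end{align*}
Let $\sigma$ be the $\Q[c,\ep]$-linear map with $\sigma(\zeta^j) = s_j$ for all $j \geq 0$. By \eqref{eq:spec} and Lemma \ref{lem:root},
$$
U_B = \phi(P_B) = (1-\ep s_0)\,P_B(1)+\ep\,\sigma\big(P_B(\delta\zeta)\big).
$$
The first summand is $\ep^\ell(\prod_a s(B_a)+O(\ep))$, and the second is $-\ep^\ell(s_i+O(\ep))$. This proves \eqref{eq:Ulead}. Subtracting $U_B$ from the two expansions of $P_B$ proves \eqref{eq:near1} and \eqref{eq:near0}.
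\end{proof}

From now on, whenever we use \eqref{eq:spec} we set
$$
Y = y+c \qquad \text{and} \qquad w = c^k-c,
$$
so that $D = \partial^2/\partial y^2$. Comparing the two recursions shows that
\begin{equation}\label{eq:GF}
G_B = F_B \quad \text{whenever} \quad s_0 = s_1 = \dots = s_{i(B)} = c.
\end{equation}
Since $P_B-f_B$ does not depend on $z$, equation \eqref{eq:root} gives
\begin{equation}\label{eq:Droot}
D\Psi_T(1+\ep y) = DP_{T,r}(1+\ep y)-\sum_{B \not\ni r} U_{\ov{B}}\;Df_B(1+\ep y),
\end{equation}
where $D$ is applied after the substitution $z = 1+\ep y$.

\begin{theorem}\label{thm:regular}
Let $d \geq 3$, and let $T$ and $T'$ be $d$-regular trees with $X_T = X_{T'}$. Then $T \cong T'$.
\end{theorem}

\begin{proof}
Let $T$ have $n$ vertices, of which $I$ are internal and $L$ are leaves. The numbers $I$ and $L$ depend only on $n$ and $d$, so they are the same for $T'$. We use \eqref{eq:spec} with
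$$
s_j = \begin{cases} c & \text{if } j < I/2,\\ 0 & \text{if } j \geq I/2.\end{cases}
$$
Let $r$ be a centroid of the tree formed by the internal vertices of $T$. Thus every branch $B \not\ni r$ has $i(B) \leq I/2$, and every branch containing $r$ has at least $I/2$ internal vertices of $T$. Let $B_1,\dots,B_d$ be the branches attached at $r$.

We compute the coefficient of $\ep^L$ in \eqref{eq:Droot}. By \eqref{eq:near1}, the first term contributes $D\prod_j G_{B_j}$. Now let $B \not\ni r$ be a branch. Then $\ell(B)+\ell(\ov{B}) = L$ and $s(\ov{B}) = 0$. By \eqref{eq:near1} and \eqref{eq:Ulead}, the coefficient of $\ep^L$ in $U_{\ov{B}}\,Df_B(1+\ep y)$ is
$$
DG_B \cdot \prod_K s(K),
$$
where $K$ ranges over the principal subtrees of $\ov{B}$. If $B$ is not attached at $r$, then one of these subtrees is a branch containing $r$, and the product is zero. If $B = B_j$, then these subtrees are the $B_a$ with $a \neq j$. Therefore
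\begin{equation}\label{eq:centroid}
[\ep^L]\,D\Psi_T(1+\ep y) = D\Big(\prod_{j=1}^d G_{B_j}-\sum_{j=1}^d G_{B_j}\prod_{a \neq j} s(B_a)\Big).
\end{equation}

There are two cases, according to whether some branch has exactly $I/2$ internal vertices of $T$. By \eqref{eq:count}, this happens if and only if some edge divides $T$ into two parts of equal order, that is, if and only if $n$ is even and $p_{n/2}^2$ has nonzero coefficient in $U_T$. So $T$ and $T'$ fall in the same case.

Case 1: No branch has $I/2$ internal vertices. Then $s(B_j) = c$ and $G_{B_j} = F_{B_j}$ for all $j$, by \eqref{eq:GF}. The right side of \eqref{eq:centroid} is $D\Pi-c^kD\Sigma$ for the list $B_1,\dots,B_d$. The left side is the same for $T$ and $T'$, so Corollary \ref{cor:decode}(b) shows that the two trees have isomorphic branches at their centroids. Hence $T \cong T'$.

Case 2: Some branch has $I/2$ internal vertices. This branch or its complement avoids $r$. It is attached at $r$, since otherwise a branch avoiding $r$ would have more than $I/2$ internal vertices. We may thus assume that $i(B_1) = I/2$. As $\sum_j i(B_j) = I-1$, we have $i(B_j) < I/2$ for $j \geq 2$. So $s(B_1) = 0$ and $G_{B_1} = F_{B_1}-c$, while $s(B_j) = c$ and $G_{B_j} = F_{B_j}$ for $j \geq 2$. The expression in parentheses in \eqref{eq:centroid} becomes
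$$
(F_{B_1}-c)\Big(\prod_{j=2}^d F_{B_j}-c^k\Big) = (F_{B_1}-c)(F_{\ov{B_1}}-c).
$$
Hence the right side of \eqref{eq:centroid} is $D\Pi-cD\Sigma$ for the list $B_1,\ov{B_1}$. By Corollary \ref{cor:decode}(b) these two rooted trees are determined, and $T$ is obtained by joining their roots. Again $T \cong T'$.
\end{proof}

\section{Reconstructing Nearly Regular Trees}

When a tree has an exceptional vertex, we use that vertex as the root. The branches containing it are no longer full $k$-ary, so we compute their contributions from Lemma \ref{lem:two} instead. If the exceptional degree is larger than $d$, the error terms in \eqref{eq:root} dominate the rooted term. We then determine the error terms first, and remove them in a second specialization.

\begin{theorem}\label{thm:exceptional}
Let $d \geq 3$ and $m \geq 2$ with $m \neq d$. Let $T$ and $T'$ be trees, each having exactly one vertex of degree $m$ and all other vertices of degree $1$ or $d$. If $X_T = X_{T'}$, then $T \cong T'$.
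\end{theorem}

\begin{proof}
Let $k = d-1$, and let $r$ be the vertex of $T$ of degree $m$. If $T$ has $J$ vertices of degree $d$, then it has $L = m+(k-1)J$ leaves, so $J$ and $L$ are the same for $T'$. Every branch $B \not\ni r$ is full $k$-ary. Let $B_1,\dots,B_m$ be the branches attached at $r$, and define $\Pi$ and $\Sigma$ by \eqref{eq:pisigma}. Let $\Sigma^*$ be the sum of $F_B$ over all other branches $B \not\ni r$. It suffices to show that $X_T$ determines $B_1,\dots,B_m$.

Consider any specialization as in Lemma \ref{lem:two}. Let $B \not\ni r$ be a branch, with $i = i(B)$ and $\ell = \ell(B)$. The vertices of $\ov{B}$ have the same degrees as in $T$, except that the degree of its root drops by one. Thus
\begin{equation}\label{eq:comp}
U_{\ov{B}} = \begin{cases}
\pi_1\pi_2\,\nu_{m-1}\,\nu_d^{\,J-i}\,\nu_1^{\,L-\ell} & \text{if $B$ is attached at $r$,}\\[2pt]
\pi_1\pi_2\,\nu_m\,\nu_k\,\nu_d^{\,J-i-1}\,\nu_1^{\,L-\ell} & \text{otherwise.}
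\end{cases}
\end{equation}

First we use \eqref{eq:spec} with $s_j = c$ for all $j$. This is the specialization of Lemma \ref{lem:two} with $z_1 = 1$, $z_2 = \delta$, $\pi_1 = 1-\ep c$, and $\pi_2 = \ep c$. Here $\pi_1\pi_2 = \ep(c+O(\ep))$, and
$$
\nu_j = (\ep c)^{j-1}+(-1)^{j+k-1}\ep^{k-1}(1-\ep c)^{j-1} =
\begin{cases}
\ep^{j-1}\big(c^{j-1}+O(\ep)\big) & \text{if } j < k,\\
\ep^{k-1}\big(c^{k-1}-1+O(\ep)\big) & \text{if } j = k,\\
\ep^{k-1}\big((-1)^{j+k-1}+O(\ep)\big) & \text{if } j > k.
\end{cases}
$$
In particular $\nu_1 = 1+O(\ep)$ and $\nu_d = \ep^{k-1}(1+O(\ep))$. Let $N = 2+(k-1)J$, so that $L = N+m-2$. Since $\ell = 1+(k-1)i$, equation \eqref{eq:comp} becomes
$$
U_{\ov{B}} = \begin{cases}
\ep^{N-\ell}\,\nu_{m-1}\,\big(c+O(\ep)\big) & \text{if $B$ is attached at $r$,}\\
\ep^{N-\ell}\,\nu_m\,\big(w+O(\ep)\big) & \text{otherwise.}
\end{cases}
$$
Substituting this, \eqref{eq:near1}, and \eqref{eq:GF} into \eqref{eq:Droot}, we obtain
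\begin{equation}\label{eq:three}
\ep^{-N}D\Psi_T(1+\ep y) = \ep^{m-2}\big(D\Pi+O(\ep)\big)-\nu_{m-1}\big(c\,D\Sigma+O(\ep)\big)-\nu_m\big(w\,D\Sigma^*+O(\ep)\big).
\end{equation}

Case 1: $m < d$. Then $\nu_{m-1} = \ep^{m-2}(c^{m-2}+O(\ep))$ and $\nu_m = O(\ep^{m-1})$. The coefficient of $\ep^{m-2}$ in \eqref{eq:three} is $D\Pi-c^{m-1}D\Sigma$, and we are done by Corollary \ref{cor:decode}(b).

Case 2: $m > d$. Then $m-2 \geq k$, and the coefficient of $\ep^{k-1}$ in \eqref{eq:three} is
$$
(-1)^{m+k}\big(w\,D\Sigma^*-c\,D\Sigma\big).
$$
Applying Lemma \ref{lem:sep} to the difference of these expressions for $T$ and $T'$ shows that the two trees have the same $D\Sigma$ and the same $D\Sigma^*$.

To find $D\Pi$, we use a second specialization. For all but finitely many $w_0 \in \mathbb{C}$, the equation $x^k-x = w_0$ has two distinct roots $c_1$ and $c_2$. Fix such a choice, let $\gamma = c_1-c_2$, and apply Lemma \ref{lem:two} with
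$$
z_1 = 1+\ep c_1, \qquad z_2 = 1+\ep c_2, \qquad \pi_1 = -c_2/\gamma, \qquad \pi_2 = c_1/\gamma.
$$
Note that $\pi_1+\pi_2 = 1$ and $\pi_1c_1+\pi_2c_2 = 0$, so $p_1 = 1$. We claim that every full $k$-ary tree $B$ satisfies
\begin{equation}\label{eq:second}
f_B(1+\ep Y) = \ep^{\ell(B)}\big(F_B(Y,w_0)+O(\ep)\big).
\end{equation}
This is clear for $B = \bullet$. Suppose that it holds for the $k$ principal subtrees of $B$. By Lemma \ref{lem:liu}, the polynomial $F$ of each of them takes the value $c_a$ at $(c_a,w_0)$, for $a = 1,2$. Hence
$$
U_B = \pi_1P_B(z_1)+\pi_2P_B(z_2) = \ep^{\ell(B)}\big(\pi_1c_1^k+\pi_2c_2^k+O(\ep)\big) = \ep^{\ell(B)}\big(w_0+O(\ep)\big),
$$
where we used $c_a^k = c_a+w_0$. Subtracting this from $P_B(1+\ep Y)$ proves \eqref{eq:second}.

In this specialization $\nu_1 = \ep\gamma$, and
$$
\nu_d = \frac{c_1^k-c_2^k}{\gamma^k}+O(\ep) = \gamma^{1-k}+O(\ep).
$$
For a branch $B \not\ni r$ we have $L-\ell = m-1+(k-1)(J-i)$. So the two products $\nu_d^{J-i}\nu_1^{L-\ell}$ and $\nu_d^{J-i-1}\nu_1^{L-\ell}$ in \eqref{eq:comp} are, respectively,
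$$
\ep^{L-\ell}\big(\gamma^{m-1}+O(\ep)\big) \qquad \text{and} \qquad \ep^{L-\ell}\big(\gamma^{m+k-2}+O(\ep)\big).
$$
Thus there are constants $\alpha$ and $\beta$, depending only on $k$, $m$, $c_1$, and $c_2$, such that $U_{\ov{B}} = \ep^{L-\ell}(\alpha+O(\ep))$ if $B$ is attached at $r$, and $U_{\ov{B}} = \ep^{L-\ell}(\beta+O(\ep))$ otherwise. By \eqref{eq:root} and \eqref{eq:second},
$$
[\ep^L]\,D\Psi_T(1+\ep Y) = \big(D\Pi-\alpha\,D\Sigma-\beta\,D\Sigma^*\big)(Y,w_0).
$$
The left side and the last two terms on the right are the same for $T$ and $T'$. So the polynomials $D\Pi$ of the two trees agree at $w = w_0$ for infinitely many $w_0$, and are therefore equal. Corollary \ref{cor:decode}(a) finishes the proof.
\end{proof}

We can now put the cases together.

\begin{theorem}\label{thm:main}
Let $T$ be a tree in which all but at most one of the internal vertices have the same degree. If $G$ is a simple graph with $X_G = X_T$, or any graph with $XB_G = XB_T$, then $G \cong T$.
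\end{theorem}

\begin{proof}
Let $n = |V(T)|$, and first suppose that $G$ is simple and $X_G = X_T$. Then $G$ has chromatic polynomial $q(q-1)^{n-1}$, so it is connected with $n$ vertices and $n-1$ edges. Thus $G$ is a tree, and by Theorem \ref{thm:mmw} it has the same degree sequence as $T$.

If $T$ has at most one vertex of degree at least three, then Theorem \ref{thm:mmw} gives $G \cong T$. Otherwise, all but at most one of the internal vertices of $T$ have a common degree $d \geq 3$. Then Theorem \ref{thm:regular} or Theorem \ref{thm:exceptional} applies to $T$ and $G$.

Now suppose that $XB_G = XB_T$. Then $X_G = X_T \neq 0$, so $G$ has no loops, and by the first part its underlying simple graph is isomorphic to $T$. The degree of $XB_G$ in $t$ is $|E(G)|$, so $G$ has $n-1$ edges and hence no multi-edges.
\end{proof}

\begin{cor}
Each of the following trees is determined among simple graphs by its chromatic symmetric function:
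\begin{itemize}
\item every tree whose degrees are all $1$ or $3$;
\item the underlying tree of every full $k$-ary tree, for every $k \geq 2$;
\item the tree obtained from an arbitrary tree $H$ by attaching $d-\deg v$ new leaves to each vertex $v$, for any $d \geq 2$ that is at least the maximum degree of $H$.
\end{itemize}
\end{cor}

\begin{proof}
Each of these trees is nearly regular.
\end{proof}

The last item may be compared with the reduction of Orellana and Tomba \cite{proper}. Attaching the same number of leaves to every vertex of an arbitrary tree leaves a problem as hard as the full conjecture, while attaching leaves so as to equalize the degrees always produces a tree that is determined.

Our argument depends on \eqref{eq:count}, which ties the number of leaves of a branch to its number of internal vertices. It does not apply as written to trees with two exceptional vertices, or to general trees of maximum degree three, and we leave both cases open.

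\end{document}
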